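\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypoth}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

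\title{A short construction of Haydys monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monopoles, moduli spaces, Haydys equation}
\subjclass[2020]{53C07, 58D27, 58E15}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Nagy and Oliveira: the moduli space of Haydys monopoles on $\R^3$ is smooth near the Bogomolny moduli space, whose normal bundle is isomorphic to its tangent bundle. We keep the ordinary Sobolev space $L^2_1$ as the domain of the linearized equation and make its target smaller. One integration by parts and the Riesz Representation Theorem then give a right inverse, and H\"older's inequality controls the nonlinear terms. The construction works at every finite energy monopole. Maximal symmetry breaking is used only to show that the resulting manifold is finite dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

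\subsection{Preparation and motivation}

Let $\rG\subset\mathrm{O}(N)$ be a compact Lie group, with an invariant inner product on its Lie algebra $\g$. Every $\rG$-bundle over $\R^3$ is trivial, and we fix a trivialization. A \emph{Haydys monopole} consists of a connection $\nabla$, a $\g$-valued 1-form $a$, and $\g$-valued functions $\Phi,\Psi$, such that
\begin{subequations}\label{eq:Haydys}
\begin{align}
\ast F_\nabla-d_\nabla\Phi-\tfrac12\ast[a\wedge a]+[a,\Psi]&=0,\label{eq:H1}\\
\ast d_\nabla a-d_\nabla\Psi-[a,\Phi]&=0,\label{eq:H2}\\
d_\nabla^*a+[\Psi,\Phi]&=0.\label{eq:H3}
\end{align}
\end{subequations}
The solutions with $a=0=\Psi$ are the \emph{Bogomolny monopoles}. With $\|\cdot\|$ denoting the $L^2$-norm, the energy of a quadruple is
\begin{equation}\label{eq:energy}
\begin{aligned}
&\|F_\nabla\|^2+\|\nabla a\|^2+\|\nabla\Phi\|^2+\|\nabla\Psi\|^2+\tfrac14\|[a\wedge a]\|^2\\
&\qquad+\|[a,\Phi]\|^2+\|[a,\Psi]\|^2+\|[\Psi,\Phi]\|^2.
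\end{aligned}
\end{equation}

These equations were studied by Nagy and Oliveira \cite{NO20}. At a Bogomolny monopole their gauge fixed linearization is two copies of the linearized Bogomolny operator $D$. The difficulty is that $D:L^2_1\to L^2$ does not have closed range. Following Taubes \cite{T83}, Nagy and Oliveira enlarge the domain to the space $H$ defined by the norm $\|\nabla c\|+\|[\Phi,c]\|$. Products of elements of $H$ need not lie in $L^2$, so they use maximal symmetry breaking to estimate the quadratic terms. Their right inverse comes from weighted first and second order inequalities, Fredholm theory, and a gap theorem.

Here we shrink the target instead, and consider
\[
D:L^2\cap H\longrightarrow L^2\cap H^*.
\]
This map is onto because $DD^*$ is the Riesz isomorphism $H\to H^*$. Any product of two elements of its domain lies in its target, because $L^{6/5}\subset H^*$. Hence the Inverse Function Theorem applies directly.

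\subsection{Main results}

Fix a smooth, finite energy Bogomolny monopole $m=(\nabla,\Phi)$. We use framed moduli spaces, on which the $L^2$-metric is defined. Thus $\cM_H$ consists of the smooth solutions of \eqref{eq:Haydys} whose difference $c$ from $(m,0)$ satisfies $c,\nabla c,[\Phi,c]\in L^2$, modulo gauge transformations that tend to $1$ at infinity. Its topology is given in Section~\ref{ss:gauge}. The classes of Bogomolny monopoles form the subset $\cM_B$.

An element of $\g$ is \emph{regular} if its centralizer in $\g$ is Abelian. Where stated, we assume the following.

\begin{hypoth}[Maximal symmetry breaking]\label{hyp}
The curvature of $m$ is in $L^3$, and outside some ball $\Phi$ takes values in a compact set of regular elements.
\end{hypoth}

This follows from Hypotheses 3.1 and 3.3 of \cite{NO20}, under which the curvature is $O(|x|^{-2})$ and $\Phi$ converges uniformly to a regular field on the sphere at infinity. Since $m$ is arbitrary, the next statement contains \cite[Main Theorem 1]{NO20}.

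\begin{Mtheorem}[Existence theorem for Haydys monopoles]\label{MT1}
The following hold.
\begin{enumerate}
\item[(a)] An open neighborhood of $\cM_B$ in $\cM_H$ is a smooth Hausdorff manifold, modeled on Hilbert spaces, and $\cM_B$ is a submanifold of it. The tangent and normal bundles of $\cM_B$ are canonically isomorphic.
\item[(b)] Under Hypothesis~\ref{hyp}, these manifolds are finite dimensional, and the neighborhood has dimension $2\dim\cM_B$.
\item[(c)] Every point of $\cM_H$ has finite energy. If $m$ is not flat, then $[m]$ is a limit of Haydys monopoles that are not Bogomolny monopoles.
\end{enumerate}
\end{Mtheorem}

\begin{remark}
In \cite{NO20} the moduli space is described near $m$ by the solutions of the gauge fixed equation in the larger space $H$. Proposition~\ref{prop:compare} shows that under Hypothesis~\ref{hyp} this gives the same manifold, so our choice of spaces loses no solutions.

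It is conjectured in \cite[Remark 3.4]{NO20} that the theorem holds for all symmetry breakings. Parts (a) and (c) prove this for the moduli spaces above, except for finite dimensionality, which we do not address in that generality.
\end{remark}

The same setup recovers \cite[Main Theorem 2]{NO20}. By the \emph{smooth locus} of $\cM_H$ we mean the open set where the linearization of \eqref{eq:Haydys} is onto; see Section~\ref{ss:geometry}. It contains $\cM_B$.

\begin{Mtheorem}\label{MT2}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item[(a)] The $L^2$-metric on the smooth locus of $\cM_H$ is K\"ahler.
\item[(b)] The submanifold $\cM_B$ is Lagrangian and totally geodesic, hence minimal.
\item[(c)] The complex structures $I_2,J_2,K_2$ of \cite{NO20} induce on $\cM_B$ its $L^2$-hyperk\"ahler structure.
\end{enumerate}
\end{Mtheorem}

\begin{remark}[Earlier work]
Solving $DD^*u=f$ in $H$ for $f\in L^{6/5}$ is an idea from Taubes' construction of multi-monopoles \cite[Chapter IV]{JT80}, \cite{T81}; see \cite{SW26} for a recent use. Our observation is that it gives a right inverse on $L^2_1$ itself, and that this suffices for the whole local theory of \eqref{eq:Haydys}, including the gauge slice. We use Kuranishi's map as in \cite{AHS78} and Coulomb slices as in \cite{DK90}. Lemma~\ref{lem:finite} is an argument of \cite{T83} that also appears in \cite{NO20}. Main Theorem~\ref{MT2} is proved by the usual quotient argument \cite{HKLR87,AH88}, with the involution used in \cite{NO20}. For real monopoles with arbitrary symmetry breaking, Mendizabal \cite{M24}, building on Kottke \cite{K15}, constructs the moduli spaces and computes their dimensions using the b- and scattering calculi. We take no result from these works as an input.
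\end{remark}

\subsection{Organization}

In Section~\ref{sec:red} we write the equations in quaternionic form. In Section~\ref{sec:solve} we invert the linearization, fix the gauge, and prove Main Theorem~\ref{MT1}. Section~\ref{sec:geometry}, which is not needed for that proof, contains the comparison with \cite{NO20} and the proof of Main Theorem~\ref{MT2}.

\section{Dimensional reduction in quaternionic form}\label{sec:red}

Let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\HH$. Greek indices run from $0$ to $3$, and $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Write the connection as $d+\sum A_jdx^j$, put $A_0=\Phi$, and form the $\g\otimes\HH$-valued functions
\[
A=\sum_\mu A_\mu e_\mu,\qquad B=\Psi+\sum_ja_je_j.
\]
A quadruple is then a function $\bA=A+iB$ with values in $\g\otimes\HH\otimes\C$, where $i$ commutes with the $e_\mu$. Let $\iota(A+iB)=A-iB$.

Set $\partial_0=0$, $\nabla_\mu=\partial_\mu+\ad A_\mu$, and $F_{\mu\lambda}=\partial_\mu A_\lambda-\partial_\lambda A_\mu+[A_\mu,A_\lambda]$. From now on $\nabla_Au=(\nabla_0u,\dots,\nabla_3u)$ \emph{includes the component} $[\Phi,u]$, and $F_A=(F_{\mu\lambda})$ includes $F_{j0}=\nabla_j\Phi$. When $u$ is $\g$-valued or matrix valued, we identify $\nabla_Au$ with $\sum(\nabla_\mu u)e_\mu$. Define
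\begin{gather*}
\nu(A)=\sum_j(F_{0j}+F_{kl})e_j,\qquad \nabla_A^*c=-\sum_\mu\nabla_\mu c_\mu,\qquad \Delta_A=-\sum_\mu\nabla_\mu^2,\\
D_Ac=\sum_\mu(\nabla_\mu c)\bar e_\mu,\qquad D_A^*c=-\sum_\mu(\nabla_\mu c)e_\mu.
\end{gather*}
The Bogomolny equation is $\nu(A)=0$. Equations \eqref{eq:H1} and \eqref{eq:H2} are the real and imaginary parts of $\nu(A+iB)=0$, and \eqref{eq:H3} is $\nabla_A^*B=0$.

For $c=\alpha+iB$ let
\[
q(c)=i\sum_\mu[\alpha_\mu,B_\mu]+\sum_j\bigl([c_0,c_j]+[c_k,c_l]\bigr)e_j,
\]
so that $q(\iota c)=\iota q(c)$. Quaternion multiplication gives
\[
D_Ac=-\nabla_A^*c+\sum_j(\nabla_0c_j-\nabla_jc_0+\nabla_kc_l-\nabla_lc_k)e_j,
\]
and therefore
\begin{equation}\label{eq:expand}
\nu(A)+D_Ac+q(c)=\nu(A+c)-\nabla_A^*\alpha-i\nabla_{A+\alpha}^*B.
\end{equation}
We omit the subscript $A$ when $A=m$. By \eqref{eq:expand}, $m+c$ is a Haydys monopole in the Coulomb gauge $\nabla^*\alpha=0$ if and only if
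\begin{equation}\label{eq:main}
Dc+q(c)=0.
\end{equation}

Finally, $[\nabla_\mu,\nabla_\lambda]=\ad F_{\mu\lambda}$ and $\nu(m)=0$ give the Weitzenb\"ock formulas
\begin{align}
DD^*c&=\Delta c-\sum_j[F_{0j}+F_{kl},c]e_j=\Delta c,\label{eq:W1}\\
D^*Dc&=\Delta c+\sum_j[F_{0j}-F_{kl},c]e_j.\label{eq:W2}
\end{align}

\section{Solving the Haydys monopole equation}\label{sec:solve}

We write $\|\cdot\|_p$ for the $L^p$-norm. Constants implicit in $\lesssim$ may depend on the base configuration. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ on the unit ball, and let $\chi_R(x)=\chi(x/R)$.

\subsection{Function spaces and their multiplication properties}

Our functions take values in $\g$ or in the real $N\times N$ matrices, possibly tensored with $\HH$ or $\C$. The context determines which. The inequalities of Kato and Sobolev give
\begin{equation}\label{eq:Sob}
\|u\|_6\leqslant C\|\nabla_Au\|\qquad\text{for } u\in L^6,
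\end{equation}
with $C$ independent of $A$.

\begin{definition}
Let $H=\{u\in L^6:\nabla u\in L^2\}$, with norm $\|\nabla u\|$. Let
\[
X=L^2\cap H,\qquad Y=L^2\cap H^*,\qquad Z=\{u\in H:\nabla u\in X\},
\]
with $\|c\|_X^2=\|c\|^2+\|c\|_H^2$, $\|f\|_Y^2=\|f\|^2+\|f\|_{H^*}^2$, and $\|u\|_Z=\|\nabla u\|_X$.
\end{definition}

These are Hilbert spaces. Since $\|u\,d\chi_R\|\leqslant\|d\chi\|_3\|u\|_{L^6(|x|>R)}$, cutting off and mollifying shows that $C_c^\infty$ is dense in $H$ and in $X$. In particular $H^*$ is a space of distributions, and it contains $L^{6/5}$ by \eqref{eq:Sob}. Each $\nabla_\mu$ is bounded from $Z$ to $X$. It is also bounded from $X$ to $Y$, since $|\langle\nabla_\mu c,w\rangle|\leqslant\|c\|\|w\|_H$ for $w\in C_c^\infty$.

\begin{lemma}[Multiplication]\label{lem:mult}
\leavevmode
\begin{enumerate}
\item[(i)] Any pointwise bilinear map with constant coefficients is bounded from $X\times X$ to $Y$. With one argument fixed, it is a compact operator.
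\item[(ii)] Matrix multiplication, in either order, is bounded from $Z\times X$ to $X$ and from $Z\times Z$ to $Z$.
\item[(iii)] If $A\in m+X$ is smooth, then $F_A\in L^2$, and using $A$ in place of $m$ gives the same spaces $H,X,Y,Z$ with equivalent norms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $X\subset L^2\cap L^6$, products lie in $L^1\cap L^3\subset L^{6/5}\cap L^2\subset Y$. Compactness follows from Rellich's Lemma if the fixed argument is in $C_c^\infty$, and by density in general.

(ii) If $u\in Z$, then $|u|$ lies in the ordinary Sobolev space $L^6_1$. So $\|u\|_\infty\lesssim\|u\|_Z$, and $u$ tends to $0$ at infinity. Now apply the Leibniz rule, using $X\cdot X\subset L^2$ for the first claim and the first claim for the second.

(iii) Let $A=m+\alpha$. We have $|F_A|\lesssim|F|+|\nabla\alpha|+|\alpha|^2$ and $\|[\alpha,u]\|\lesssim\|\alpha\|_3\|u\|_6$. With \eqref{eq:Sob} this settles $F_A$ and $H$, hence also $X$ and $Y$. For $Z$, apply (ii) at both $m$ and $A$.
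\end{proof}

\subsection{The linearized equation}

Pair \eqref{eq:W2} with $c$ and use the invariance of the inner product. For $\g\otimes\HH$-valued $c\in C_c^\infty$, and then for $c\in X$ by density, we get
\begin{equation}\label{eq:ibp}
\|\nabla c\|^2\leqslant\|Dc\|^2+C\sum_{\mu,\lambda}\int_{\R^3}|F|\,\bigl|[c_\mu,c_\lambda]\bigr|.
\end{equation}

\begin{lemma}\label{lem:elliptic}
If $c\in L^2$ and $Dc\in L^2$, then $c\in X$ and $\|c\|_X\lesssim\|Dc\|+\|c\|$.
\end{lemma}

\begin{proof}
Suppose first that $c\in X$. Up to a constant, the last term of \eqref{eq:ibp} is at most
\[
\|F\|\,\|c\|_4^2\lesssim\|c\|^{1/2}\|\nabla c\|^{3/2},
\]
so Young's inequality gives the estimate. In general $c\in L^2_{1,\mathrm{loc}}$ by elliptic regularity. Apply the estimate to $\chi_Rc$ and let $R\to\infty$.
\end{proof}

\begin{proposition}[Green operator]\label{prop:Green}
The operator $\Delta:Z\to Y$ is an isomorphism. Consequently $D:X\to Y$ has the bounded right inverse $D^*\Delta^{-1}$.
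\end{proposition}

\begin{proof}
As $\Delta$ acts componentwise, it suffices to consider $\g$-valued $f\in Y$. By the Riesz Representation Theorem there is a unique $u\in H$ with $\Delta u=f$, and $\|\nabla u\|=\|f\|_{H^*}$. The function $c=\nabla u=-D^*u$ is in $L^2$, and $Dc=-f\in L^2$ by \eqref{eq:W1}. Lemma~\ref{lem:elliptic} gives $\|u\|_Z=\|c\|_X\lesssim\|f\|_Y$. The second claim follows from \eqref{eq:W1}.
\end{proof}

Let $\cK_A$ be the kernel of $D_A$ on $\g\otimes\HH$-valued functions in $X$, and let $\cK=\cK_m$. The next lemma is the only use of Hypothesis~\ref{hyp} in this section.

\begin{lemma}\label{lem:finite}
Under Hypothesis~\ref{hyp}, $\cK$ is finite dimensional.
\end{lemma}

\begin{proof}
Outside a ball, let $c^\perp$ be the part of $c$ orthogonal to $\ker(\ad\Phi)$. This kernel is Abelian, and the nonzero eigenvalues of $\ad\Phi$ are bounded away from $0$. Hence, in that region,
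\begin{equation}\label{eq:perp}
|c^\perp|\lesssim|[\Phi,c]|\leqslant|\nabla c|,\qquad |[c_\mu,c_\lambda]|\lesssim|c|\,|c^\perp|.
\end{equation}
For $c\in\cK$ and large $R$, inequality \eqref{eq:ibp} now gives
\[
\|\nabla c\|^2\leqslant C_R\|c\|^2_{L^2(|x|<R)}+C\|F\|_{L^3(|x|>R)}\|c\|_6\|\nabla c\|,
\]
with $C$ independent of $R$. By \eqref{eq:Sob} we can fix $R$ so that the last term is absorbed on the left. Rellich's Lemma then shows that the unit ball of $(\cK,\|\cdot\|_H)$ is totally bounded.
\end{proof}

\subsection{Gauge fixing}\label{ss:gauge}

Let $\cC=m+X+iX$ be the configuration space, where $X$ consists of $\g\otimes\HH$-valued functions, and let
\[
\cG=\{g:\R^3\to\rG\;:\;g-1\in Z\}.
\]
By Lemma~\ref{lem:mult}(ii), the power series for $\exp$ and $\log$ make $\cG$ a Hilbert Lie group, whose Lie algebra is the space of $\g$-valued functions in $Z$. It acts smoothly on $\cC$ by $g\cdot(m+c)=m+gcg^{-1}-(\nabla g)g^{-1}$. For any $A\in m+X$,
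\begin{equation}\label{eq:gauge}
g\cdot(A+c)=A+c'\quad\Longleftrightarrow\quad\nabla_Ag=gc-c'g.
\end{equation}

Suppose that a $\rG$-valued function solves $\nabla g=gc-c'g$ with $c,c'\in X+iX$. Then $\nabla g\in L^2\cap L^6$, and differentiating the equation gives $\nabla g\in X$. So $g\in\cG$ as soon as $g-1\in L^6$, and by Sobolev's inequality this holds if $g\to1$ at infinity. Moreover $g$ is smooth if $c$ and $c'$ are. Hence $\cM_H$ is the set of $\cG$-orbits of smooth solutions in $\cC$. We give it the topology of a subspace of $\cC/\cG$.

\begin{lemma}[Slices]\label{lem:slice}
The space $\cC/\cG$ is Hausdorff. Let $A\in m+X$ be smooth, with $\Delta_A:Z\to Y$ invertible, and let $S=\{\alpha\in X:\nabla_A^*\alpha=0,\ \|\alpha\|_X<\epsilon\}$. For small $\epsilon$, the map
\[
\cG\times(S+iX)\to\cC,\qquad(g,c)\mapsto g\cdot(A+c),
\]
is a diffeomorphism onto an open set.
\end{lemma}

\begin{proof}
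Suppose that $g_n\cdot(m+c_n)=m+c_n'$, with $c_n\to c$ and $c'_n\to c'$. By \eqref{eq:gauge}, $g_n-1$ is bounded in $H$, so a subsequence converges weakly and almost everywhere. The limit $g$ solves $\nabla g=gc-c'g$, and so lies in $\cG$. Thus the orbit relation is closed, and the quotient is Hausdorff.

The group acts linearly on imaginary parts, so for the second claim it suffices to treat $\cG\times S\to A+X$. Its derivative at $(1,0)$ is $(\xi,\alpha)\mapsto\beta=\alpha-\nabla_A\xi$, which is inverted by $\xi=-\Delta_A^{-1}\nabla_A^*\beta$. By equivariance, the map is a local diffeomorphism for small $\epsilon$. For injectivity, let $g\cdot(A+\alpha)=A+\alpha'$ with $\alpha,\alpha'\in S$, and put $u=g-1$. Then
\[
\nabla_Au=(\alpha-\alpha')+u\alpha-\alpha'u.
\]
Since $\nabla_A^*(\alpha-\alpha')=0$, the first term is $L^2$-orthogonal to $\nabla_Au$ for the trace inner product. Therefore
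\[
\|\nabla_Au\|\lesssim(\|\alpha\|_3+\|\alpha'\|_3)\|u\|_6\lesssim\epsilon\|\nabla_Au\|,
\]
and $u=0$ if $\epsilon$ is small.
\end{proof}

\subsection{The proof of Main Theorem~\ref{MT1}}\label{ss:proof}

\begin{proof}
(a) Consider the Kuranishi map
\[
\Theta:X+iX\to X+iX,\qquad\Theta(c)=c+D^*\Delta^{-1}q(c).
\]
By Lemma~\ref{lem:mult}(i) and Proposition~\ref{prop:Green}, it is a continuous real polynomial map. It commutes with $\iota$, and its derivative at $0$ is the identity. Hence it restricts to a diffeomorphism $U\to V$ between small $\iota$-invariant neighborhoods of $0$. Since $D\Theta(c)=Dc+q(c)$, the solutions of \eqref{eq:main} in $U$ form the submanifold
\begin{equation}\label{eq:model}
\cN=\Theta^{-1}\bigl(V\cap(\cK\oplus i\cK)\bigr),
\end{equation}
and the real solutions form $\Theta^{-1}(V\cap\cK)$.

Every $c\in\cN$ is smooth. Indeed $Dc=-q(c)\in L^3$, so $c\in L^3_{1,\mathrm{loc}}\subset L^p_{\mathrm{loc}}$ for all $p<\infty$. Then $c\in L^p_{1,\mathrm{loc}}$, which is an algebra for $p>3$, and elliptic bootstrapping continues indefinitely.

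By Lemma~\ref{lem:slice}, the map $c\mapsto[m+c]$ is therefore a homeomorphism from $\cN$ onto an open neighborhood of $[m]$ in $\cM_H$, under which the real solutions correspond to $\cM_B$. By Lemma~\ref{lem:mult}(iii), the same holds with $m$ replaced by any smooth Bogomolny monopole $A\in m+X$. The transition maps are smooth, being restrictions of the projections onto slices given by Lemma~\ref{lem:slice}. We thus obtain a smooth manifold with $\cM_B$ as a submanifold, and
\begin{equation}\label{eq:tangent}
T_{[A]}\cM_B=\cK_A,\qquad T_{[A]}\cM_H=\cK_A\oplus i\cK_A.
\end{equation}

Multiplication by $i$ identifies the tangent space with the normal space. It commutes with gauge transformations, so it does not depend on the representative $A$. In the chart \eqref{eq:model} it sends a real tangent vector $\dot\alpha$ at $A=m+\alpha$ to the class of
\[
i\bigl(\dot\alpha-\nabla_A\Delta_A^{-1}\nabla_A^*\dot\alpha\bigr),
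\]
which depends smoothly on $(\alpha,\dot\alpha)$ by Lemma~\ref{lem:mult}. So it is an isomorphism of smooth bundles.

(b) By Proposition~\ref{prop:Green} and Lemma~\ref{lem:finite}, $D:X\to Y$ is Fredholm of index $\dim\cK$. For $[A]\in\cM_B$ the operator $D_A$ is onto, and $D_A-D$ is compact by Lemma~\ref{lem:mult}(i). Hence $\dim\cK_A=\dim\cK$, and \eqref{eq:tangent} gives the claim.

(c) For $m+c\in\cC$, each field in \eqref{eq:energy} is bounded pointwise by a multiple of $|F|+|\nabla c|+|c|^2\in L^2$. So the energy is finite.

Let $v=\nabla\Phi=-D^*\Phi\in L^2$. The Bogomolny equation and the Bianchi identity give $\Delta\Phi=-\sum_j\nabla_jF_{kl}=0$. Hence $Dv=0$ by \eqref{eq:W1}, and $v\in\cK$ by Lemma~\ref{lem:elliptic}. If $m$ is not flat, then $v\neq0$. For small $t\neq0$, the Haydys monopole $m+\Theta^{-1}(itv)$ then has nonzero imaginary part $(a,\Psi)$, and it tends to $m$ as $t\to0$.
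\end{proof}

\section{On the geometry of the moduli space}\label{sec:geometry}

Throughout this section we assume Hypothesis~\ref{hyp}.

\subsection{Comparison of the local models}

By Hardy's inequality, $H$ is the space called $\cH_1$ in \cite{NO20}. We check that it contains no further solutions.

\begin{proposition}\label{prop:compare}
If $c\in H+iH$ solves \eqref{eq:main}, or solves $Dc=0$, then $\|c\|\lesssim\|c\|_H+\|c\|_H^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:Sob} and \eqref{eq:perp}, we only have to estimate the part of $c$ in $\ker(\ad\Phi)$ near infinity. Let $\mathrm{T}$ be a maximal torus of the identity component $\rG_0$, and let $\mathfrak t_+\subset\mathfrak t$ be an open Weyl chamber. The map $(g\mathrm{T},\eta)\mapsto\Ad_g\eta$ is a diffeomorphism from $\rG_0/\mathrm{T}\times\mathfrak t_+$ onto the set of regular elements. For $\tau_0\in\mathfrak t$ define $\sigma(\Ad_g\eta)=\Ad_g\tau_0$, and put $\tau=\sigma(\Phi)$ outside a ball.

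As $\tau_0$ runs through an orthonormal basis, $\tau$ runs through an orthonormal frame of $\ker(\ad\Phi)$. By equivariance $\nabla\tau=d\sigma(\nabla\Phi)$. Thus $|\nabla\tau|\lesssim|F|$, and $\nabla_j\tau$ lies in $[\g,\tau]$, which is orthogonal to $\ker(\ad\Phi)$.

Let $\psi$ be a cutoff function, supported where $\tau$ is defined and equal to $1$ near infinity. The $\HH\otimes\C$-valued function $f=\langle\psi\tau,c\rangle$ has $f\in L^6$ and $df\in L^2$, and
\[
h:=\sum_j(\partial_jf)\bar e_j=\psi\langle\tau,Dc\rangle+\sum_j\langle\nabla_j(\psi\tau),c\rangle\bar e_j.
\]
Since $\langle\tau,[\xi,\eta]\rangle=\langle\tau,[\xi^\perp,\eta^\perp]\rangle$ for $\xi,\eta\in\g$, either equation for $c$ gives
\[
|h|\lesssim|\psi|\,|c^\perp|^2+|\psi|\,|F|\,|c^\perp|+|d\psi|\,|c|.
\]
The $L^2$- and $L^6$-norms of $c^\perp$ are $\lesssim\|c\|_H$, and $F\in L^3$. Hence $\|h\|_{6/5}\lesssim\|c\|_H^2+\|c\|_H$. The Fourier transforms satisfy $|\hat h(p)|=|p|\,|\hat f(p)|$, so the dual of the Euclidean Sobolev inequality gives $\|f\|\lesssim\|h\|_{6/5}$.
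\end{proof}

Thus the kernel of $D$ on $H$ is $\cK$, and every solution of \eqref{eq:main} that is small in $H$ lies in $\cN$. The inclusion $\cN\to H+iH$ is an injective immersion of a finite dimensional manifold, and so is an embedding near $0$. By the estimate, the image of any neighborhood of $0$ in $\cN$ contains all solutions of sufficiently small $H$-norm. So the two local models agree as smooth manifolds.

\begin{remark}
Our space $Z$ differs from the second order space $\cH_2$ of \cite{NO20}. For the Prasad--Sommerfield monopole, $\chi_R\Phi\to\Phi$ in the norm of $\cH_2$, while $\Delta\Phi=0$. So $DD^*$ has a kernel on $\cH_2$, and the gap inequality \cite[Theorem 3.13]{NO20} can only hold on a complement of it. The condition $u\in L^6$ excludes $\Phi$ from $Z$.
\end{remark}

\subsection{Geometric structures}\label{ss:geometry}

The Haydys equations are the zeros of the polynomial map
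\[
\kappa:\cC\to Y^{\oplus7},\qquad\kappa(A+iB)=\bigl(\nu(A+iB),\nabla_A^*B\bigr),
\]
which has seven $\g$-valued components. The smooth locus is the set of $[\bA]\in\cM_H$ for which $d\kappa_{\bA}$ is onto. It contains $\cM_B$ by Proposition~\ref{prop:Green}. Up to sign, the infinitesimal gauge action at $\bA=A+iB$ and its real adjoint are
\[
L\xi=\nabla_A\xi+i[B,\xi],\qquad L^*(\alpha+i\beta)=\nabla_A^*\alpha-\sum_\mu[B_\mu,\beta_\mu].
\]

\begin{lemma}\label{lem:LL}
For every $\bA\in\cC$, the operator $L^*L:Z\to Y$ is invertible. In particular, taking $B=0$, Lemma~\ref{lem:slice} applies at every smooth $A\in m+X$.
\end{lemma}

\begin{proof}
The operator $L^*L-\Delta$ depends continuously on $\bA-m$ by Lemma~\ref{lem:mult}. When $\bA-m\in C_c^\infty$ it has first order and compactly supported coefficients, so it is compact. Hence it is always compact, and $L^*L$ is Fredholm of index $0$. It is injective because $\langle L^*L\xi,\xi\rangle=\|L\xi\|^2\geqslant\|\nabla_A\xi\|^2$.
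\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{MT2}]
(a) Let $\bA=A+iB$ be a smooth representative of a point of the smooth locus. Since $d\kappa_{\bA}$ vanishes along the orbit, its restriction to the slice $A+S+iX$ is still onto. So the zeros of $\kappa$ in the slice form a manifold near $\bA$. By \eqref{eq:expand} they are the $A+c$ with $\nu(A)+D_Ac+q(c)=0$, and so they are smooth as in Section~\ref{ss:proof}. The linearization of this equation is a compact perturbation of $D$, so the manifold is finite dimensional. These manifolds are charts for the smooth locus.

The projection $1-L(L^*L)^{-1}L^*$ identifies the tangent space at $[\bA]$ with $T_{\bA}=\ker d\kappa_{\bA}\cap\ker L^*$, and this defines the $L^2$-metric. The derivative of $\nabla_A^*B$ in the direction $c$ is $-L^*(ic)$. Hence
\[
T_{\bA}=\{c:\ d\nu_{\bA}(c)=0,\ L^*c=0=L^*(ic)\},
\]
which is preserved by $i$ because $\nu$ is holomorphic.

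Choose local coordinates $t^r$ and a smooth family of representatives $\bA(t)$. The coordinate vector fields are represented by $v_r=\partial_r\bA-L\xi_r\in T_{\bA}$, where $\xi_r=(L^*L)^{-1}L^*\partial_r\bA$. The operators $\cD_r=\partial_r+\ad\xi_r$ are compatible with the $L^2$-product, and the Leibniz rule gives
\[
\cD_rv_s-\cD_sv_r=-L\bigl(\partial_r\xi_s-\partial_s\xi_r+[\xi_r,\xi_s]\bigr).
\]
The right hand side is orthogonal to $T_{\bA}$. Therefore $\cD$, followed by the orthogonal projection onto $T_{\bA}$, is the Levi-Civita connection. Both operations commute with $i$. So $i$ is a parallel orthogonal almost complex structure, and the metric is K\"ahler.

(b) The involution $\iota$ is an isometry. By \eqref{eq:model}, its fixed point set near $\cM_B$ is $\cM_B$, which is therefore totally geodesic. It is Lagrangian because the splitting in \eqref{eq:tangent} is orthogonal.

(c) On real directions, $I_2,J_2,K_2$ are the standard complex structures of $\g\otimes\HH$, given by left multiplication by $e_1,e_2,e_3$. They preserve $\cK_A$, since $D_A$ involves only right multiplications. They also commute with $\cD_r$. The argument of (a), applied to $\cM_B$, shows that they are parallel. The resulting structure is by definition the $L^2$-hyperk\"ahler structure of $\cM_B$.
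\end{proof}

\end{document}
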